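\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\SS{\mathbb S}
\def\F{\mathcal F}
\def\I{\mathcal I}
\def\T{\mathcal T}
\def\Y{\mathcal Y}
\def\LL{\mathcal L}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Rigidity of $\mathcal F$-stable self-shrinkers]{Rigidity of $\mathcal F$-stable self-shrinkers in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an $n$-dimensional $\F$-stable self-shrinker of any codimension is a round sphere or a plane if it has nonnegative Ricci curvature, if $|H|^2\geq 2n/3$, or if it lies in the ball of radius $\sqrt{n+2}$. The same conclusion holds for self-shrinkers with parallel principal normal, with no embeddedness or curvature assumption, and for orientable centrally symmetric self-shrinkers of codimension two. These results extend the classification theorems of Andrews, Li and Wei.
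\end{abstract}

\maketitle

\section{Introduction}

By Huisken's monotonicity formula \cite{Hu}, singularities of the mean curvature flow are modelled on solutions which contract homothetically. After a translation and a scaling, a time-slice of such a solution is an immersion $x:M^n\to\R^{n+p}$ with
\begin{equation}\label{shrinker}
H=-x^{\perp},
\end{equation}
and is called a self-shrinker. Throughout the paper, self-shrinkers are smooth, connected, complete, without boundary and of polynomial volume growth. They need not be compact or embedded.

Colding and Minicozzi \cite{CM1} studied which of these singularities survive a perturbation, by means of the functionals
\begin{equation*}
\F_{x_0,t_0}(M)=(4\pi t_0)^{-\frac n2}\int_Me^{-\frac{|x-x_0|^2}{4t_0}}d\mu,
\qquad \lambda(M)=\sup_{x_0,t_0}\F_{x_0,t_0}(M).
\end{equation*}
The linearized form of stability for the entropy $\lambda$ is $\F$-stability, which is recalled in section 2. They proved that the sphere and the hyperplane are the only embedded $\F$-stable hypersurfaces.

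The notion was extended to higher codimension by Andrews--Li--Wei \cite{ALW}, Arezzo--Sun \cite{AS} and Lee--Lue \cite{LL}. Andrews, Li and Wei showed that a closed $\F$-stable minimal submanifold of $\SS^{n+p-1}(\sqrt n)$ is totally geodesic. Using the structure theorems of Smoczyk \cite{Sm} and Li--Wei \cite{LiW}, they went on to classify the $\F$-stable self-shrinkers with parallel principal normal, under two further assumptions in the noncompact case. Arezzo and Sun characterized the sphere under assumptions which include $H\neq0$, flat normal bundle and bounded geometry.

Later work has concentrated on surfaces and on Lagrangian submanifolds. Colding and Minicozzi \cite{CM2,CM3} bounded the entropy and the codimension of a closed $\F$-stable surface in terms of its genus. Li--Zhang \cite{LZ} proved instability results for closed Lagrangian self-shrinkers, and T.-K. Lee and Y.-I. Lee \cite{LeeLee} showed that the plane is the only oriented $\F$-stable Lagrangian self-shrinker in $\R^4$. On the other hand, Braxton, Lee and Zhu \cite{BLZ} recently proved that the Lee--Wang M\"obius band in $\R^4$ is $\F$-stable. So some hypothesis is needed to single out spheres and planes.

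A minimal submanifold of $\SS^{n+p-1}(\sqrt n)$ satisfies
\begin{equation*}
|x|^2=n,\qquad |H|^2=n,\qquad A^H=g,
\end{equation*}
where $A^H=\la A,H\ra$ is the second fundamental form in the direction of $H$. In sections 4 and 5 we show that a one-sided bound for any one of these three quantities is enough. No condition is imposed on the normal connection.

\begin{thm}\label{thm-1}
Let $x:M^n\to\R^{n+p}$ be an $\F$-stable self-shrinker which satisfies one of the following conditions:
\begin{itemize}
\item[(i)] $|x|^2\leq n+2$;
\item[(ii)] $|H|^2\geq\frac23n$, or more generally $\inf|H|^2\geq\frac23\min\{n,\sup|H|^2\}$;
\item[(iii)] $A^H\geq0$, and the average of $|H|^2$ with respect to $e^{-|x|^2/2}d\mu$ is at least $2$.
\end{itemize}
Then $M$ is the sphere $\SS^n(\sqrt n)$ or the plane $\R^n$.
\end{thm}

The same method gives a classification under a purely intrinsic assumption.

\begin{thm}\label{thm-2}
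Let $x:M^n\to\R^{n+p}$ be an $\F$-stable self-shrinker with nonnegative Ricci curvature. Then $M$ is the sphere $\SS^n(\sqrt n)$ or the plane $\R^n$.
\end{thm}

In section 6 we turn to the normal connection. As in \cite{ALW}, $M$ has \emph{parallel principal normal} if there is a unit normal field $\nu$ on $M$ with $\nabla^\perp\nu=0$ and $H=\la H,\nu\ra\nu$; zeros of $H$ are allowed. In the noncompact case, \cite[Theorem 1.3]{ALW} also requires that $M$ be embedded and that $|A|^2-|A^\nu|^2$ be bounded. We remove both assumptions, and replace the line spanned by $\nu$ with a subbundle of any rank.

\begin{thm}\label{thm-3}
Let $x:M^n\to\R^{n+p}$ be an $\F$-stable self-shrinker. If $H$ takes values in a parallel subbundle of rank $r$ of the normal bundle, then $M$ lies in a linear subspace of dimension $n+r$. If $M$ has parallel principal normal, then $M$ is the sphere $\SS^n(\sqrt n)$ or the plane $\R^n$.
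\end{thm}

In codimension two, a symmetry can take the place of all curvature conditions. We call $G\in O(n+p)$ a symmetry of $M$ if $Gx=x\circ\iota$ for a diffeomorphism $\iota$ of $M$.

\begin{thm}\label{thm-4}
Let $x:M^n\to\R^{n+2}$ be an orientable $\F$-stable self-shrinker. Suppose that $-\mathrm{Id}$ is a symmetry of $M$, or that no line through the origin is preserved by all the symmetries of $M$. Then $M$ is the sphere $\SS^n(\sqrt n)$ or the plane $\R^n$.
\end{thm}

The stable M\"obius band of \cite{BLZ} has a circle of symmetries which preserves no line, so orientability cannot be dropped from Theorem \ref{thm-4}. Its mean curvature never vanishes, so condition (ii) of Theorem \ref{thm-1} cannot be weakened to $|H|>0$.

These theorems fall short of a full classification. We neither prove nor disprove that every closed $\F$-stable self-shrinker is a round sphere, or that Theorem \ref{thm-4} holds with no symmetry, and we do not claim that the constants in Theorem \ref{thm-1} are optimal. The last section records the consequences for entropy-stability.

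\section{$\F$-stability and the operator $L$}

In this section we fix notation and put $\F$-stability in the form in which it will be used.

We write $\int$ for integration with respect to the \emph{probability} measure on $M$ proportional to $e^{-|x|^2/2}d\mu$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the corresponding $L^2$ product and norm. For $a\in\R^{n+p}$ put $x_a=\la x,a\ra$. The symbol $\sum_a$ denotes a sum over an orthonormal basis of $\R^{n+p}$. For normal vectors $U,V$ put $A^V=\la A,V\ra$ and $\la\sigma U,V\ra=\la A^U,A^V\ra$. Finally, let
\begin{equation*}
\phi=|x|^2-n,\qquad \LL=\Delta-\nabla_{x^T},\qquad L=\LL+\sigma+1,
\end{equation*}
where $L$ acts on normal fields through the normal connection. Equation \eqref{shrinker} gives the following local identities (see \cite[sections 3 and 5]{ALW}):
\begin{align}
\LL x_a&=-x_a, & \LL\phi&=-2\phi,\label{eig-fun}\\
\nabla^\perp_Xa^\perp&=-A(X,a^T), & \nabla^\perp_XH&=A(X,x^T),\label{first-der}\\
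La^\perp&=a^\perp, & LH&=2H.\label{eig-field}
\end{align}

Since $M$ is complete, there are $\eta_j\in C^\infty_c(M)$ with $0\leq\eta_j\leq1$ and $|\nabla\eta_j|\leq1/j$, which are eventually equal to $1$ on each compact set. Using these and the volume growth, we have
\begin{equation}\label{div}
\int\bigl(\dv X-\la X,x\ra\bigr)=0
\end{equation}
whenever the tangent field $X$ and its divergence are bounded by a polynomial in $|x|$. In particular, $\LL$ is symmetric on restrictions of polynomials.

\begin{lem}\label{lem-moments}
For every self-shrinker and every $a\in\R^{n+p}$,
\begin{equation*}
\int x_a=\int\phi=\int\phi\,x_a=\int\la H,a\ra=\int\phi\,|a^T|^2=0,\qquad \int x_a^2=\int|a^T|^2.
\end{equation*}
\end{lem}

\begin{proof}
The functions $1$, $x_a$, $\phi$ belong to different eigenvalues of $\LL$, so they are orthogonal. Next, $\la H,a\ra=\frac12\la\nabla\phi,\nabla x_a\ra-x_a$ has integral $\int\phi\,x_a-\int x_a=0$. For the two remaining identities, integrate $\LL x_a^2=2|a^T|^2-2x_a^2$ against $\phi$ and against $1$.
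\end{proof}

\begin{defn}[\cite{CM1,ALW}]
A self-shrinker is \emph{$\F$-stable} if each compactly supported normal variation can be accompanied by variations of $x_0=0$ and $t_0=\frac12$ for which $\F''\geq0$.
\end{defn}

For a compactly supported normal field $V$ let
\begin{equation*}
\I(V)=\int\bigl(|\nabla^\perp V|^2-|A^V|^2-|V|^2\bigr).
\end{equation*}
By \cite[Theorem 4.1]{ALW}, if $M$, $x_0$, $t_0$ have velocities $V$, $y$, $h$, then $\F''$ is a positive multiple of
\begin{equation*}
\I(V)-2h^2\|H\|^2-4h(H,V)\pm2(y^\perp,V)-\|y^\perp\|^2,
\end{equation*}
where the sign plays no role. Let $\T=\{a^\perp:a\in\R^{n+p}\}$, and let $\pi_H$ and $\pi_\T$ be the $L^2$ projections onto $\R H$ and $\T$. These two spaces are orthogonal by Lemma \ref{lem-moments}. Maximizing over $h$ and $y$, we see that $M$ is $\F$-stable if and only if
\begin{equation}\label{stab}
\I(V)+2\|\pi_HV\|^2+\|\pi_\T V\|^2\geq0
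\end{equation}
for all compactly supported $V$ (cf.\ \cite{LL}). By approximation, $V$ may be Lipschitz. We will evaluate $\I$ by the formula
\begin{equation}\label{ground}
\I(uU)=\int\bigl(|\nabla u|^2|U|^2-u^2\la U,LU\ra\bigr),\qquad u\in C^\infty_c(M),
\end{equation}
which holds for every smooth normal field $U$ by integration by parts.

\begin{rem}\label{rem-full}
Call $M$ \emph{full} if $x(M)$ spans $\R^{n+p}$. If $V$ takes values in the span of $x(M)$, no term of \eqref{stab} changes when the ambient space is replaced by that span. Thus $M$ remains $\F$-stable in its span. If $M$ is full and $a\neq0$, then $x_a$ is not constant on any nonempty open set. Indeed, the constant would be zero by \eqref{eig-fun}, and then $x_a\equiv0$ by unique continuation.
\end{rem}

Variations of the form $uH$ were used by Colding and Minicozzi \cite{CM2} to estimate the first eigenvalue of the drift Laplacian with the additional weight $|H|^2$. We need a version which retains the projection onto $\T$.

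\begin{lem}\label{lem-uH}
Let $M$ be $\F$-stable, and let $u$ be a polynomial with $\int u|H|^2=0$. Then
\begin{equation*}
2\|uH\|^2\leq\int|\nabla u|^2|H|^2+\|\pi_\T(uH)\|^2.
\end{equation*}
\end{lem}

\begin{proof}
By \eqref{eig-field} and \eqref{ground}, $\I(\eta_juH)=\int(|\nabla(\eta_ju)|^2-2\eta_j^2u^2)|H|^2$. Insert this in \eqref{stab} and let $j\to\infty$, using $|H|\leq|x|$ and $\pi_H(uH)=0$.
\end{proof}

\begin{lem}\label{lem-split}
If $M$ is $\F$-stable and $H\not\equiv0$, then the map $a\mapsto a^\perp$ from $\R^{n+p}$ to $\T$ is injective.
\end{lem}

\begin{proof}
Suppose that a unit vector $e$ is tangent everywhere. Its flow is complete and splits the immersion as $M'\times\R e$. The field $x_eH$ is odd in $x_e$, so it is orthogonal to $H$ and to $\T$. Also $\|x_eH\|=\|H\|$ by Fubini's theorem. Lemma \ref{lem-uH} with $u=x_e$ gives $2\|H\|^2\leq\|H\|^2$, a contradiction.
\end{proof}

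The last lemma of this section does not involve stability.

\begin{lem}\label{lem-cone}
Let $E$ be the orthogonal projection onto a parallel subbundle of the normal bundle, with $EH=0$. Suppose that $K$ is a linear map of $\R^{n+p}$ with $K^2=K$ and $(Ka)^\perp=Ea^\perp$ for all $a$. Then $EA=0$. In particular, a self-shrinker with $H\equiv0$ is a plane.
\end{lem}

\begin{proof}
The hypothesis shows that $K$ preserves every tangent space and that $Y=Kx$ is a tangent field. Hence $\nabla_XY=KX$ and $A(X,Y)=0$ for all tangent $X$. Differentiating $(Ka)^\perp=Ea^\perp$ by \eqref{first-der} gives $A(X,KX')=EA(X,X')$ for tangent $X,X'$. Now differentiate $A(\cdot,Y)=0$ and apply the Codazzi equation:
\begin{equation*}
(\nabla_YA)(X,X')=(\nabla_{X'}A)(X,Y)=-A(X,KX')=-EA(X,X').
\end{equation*}
Thus $\nabla_Y(EA)=-EA$, and along an integral curve $\gamma$ of $Y$ we have
\begin{equation*}
|EA|(\gamma(s))=e^{-s}|EA|(\gamma(0)).
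\end{equation*}
Since $K^2=K$, the speed of $\gamma$ is $e^s|\gamma'(0)|$. So $\gamma$ has finite length for $s\leq0$, and by completeness it exists for all $s\leq0$ and stays in a compact set. This forces $EA=0$ at $\gamma(0)$. For the last assertion, take $E$ and $K$ to be the identity.
\end{proof}

\section{$\F$-stability for two-sided hypersurfaces}

Each of our theorems will be reduced to the case of a hypersurface, which need not be embedded. The following is the theorem of Colding and Minicozzi \cite{CM1} for immersions. We include a short version of their argument, which builds on Huisken's \cite{Hu}.

\begin{prop}\label{prop-hyp}
Let $x:M^n\to\R^{n+1}$ be an $\F$-stable self-shrinker with a global unit normal field $\nu$. If $H\not\equiv0$, then $M$ is the sphere $\SS^n(\sqrt n)$.
\end{prop}

\begin{proof}
Put $B=A^\nu$ and $k=\tr B$, so that $H=k\nu$. Simons' identity \cite[Lemma 10.8]{CM1} reads, in our normalization,
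\begin{equation}\label{simons}
\LL B=(1-|B|^2)B.
\end{equation}
Since $\|\pi_HV\|^2+\|\pi_\T V\|^2\leq\|V\|^2$, inequality \eqref{stab} gives
\begin{equation}\label{stab-hyp}
\int\bigl(|\nabla u|^2-|B|^2u^2\bigr)\geq-\|\pi_H(u\nu)\|^2\geq-\int u^2
\end{equation}
for compactly supported Lipschitz $u$. The choice $u=\eta_j$ shows that $\int|B|^2\leq1$. By \eqref{simons},
\begin{equation*}
\int\bigl(|\nabla(\eta_jB)|^2-\eta_j^2|B|^4\bigr)=\int\bigl(|\nabla\eta_j|^2-\eta_j^2\bigr)|B|^2.
\end{equation*}
So the first inequality in \eqref{stab-hyp}, applied to $u_j=\eta_j|B|$, becomes
\begin{equation*}
\int\eta_j^2\bigl(|\nabla B|^2-|\nabla|B||^2\bigr)+\bigl(\|u_j\nu\|^2-\|\pi_H(u_j\nu)\|^2\bigr)\leq\int|\nabla\eta_j|^2|B|^2.
\end{equation*}
Both terms on the left are nonnegative, and the right side tends to zero. Therefore $|B|$ is a nonzero constant multiple of $k$, and $|\nabla B|=|\nabla|B||$ almost everywhere.

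Choose the sign of $\nu$ so that $k\geq0$. The trace of \eqref{simons} and the strong maximum principle give $k>0$. Since $|\nabla B|^2-|\nabla|B||^2=|B|^2|\nabla(B/|B|)|^2$, the endomorphism $S=B/k$ is parallel. Its kernel is a parallel distribution on which $A$ vanishes, hence a fixed subspace of $\R^{n+1}$. By Lemma \ref{lem-split}, $S$ is invertible.

If $n\geq2$, the Codazzi equation $X(k)SY=Y(k)SX$ now gives $\nabla k=0$. By \eqref{first-der}, $Bx^T=\nabla k=0$, so $x^T=0$. Thus $|x|$ is constant, and $x$ is a covering of $\SS^n(\sqrt n)$, which is simply connected.

If $n=1$, then \eqref{first-der} gives $k=Ce^{|x|^2/2}$ with $C>0$. As $k\leq|x|$, the curve is bounded. It therefore has finite length and is closed, and $\nu:M\to\SS^1$ is a covering with $d\geq1$ sheets. The operator $-\LL-k^2$ has first eigenfunction $k$, and by \eqref{stab-hyp} it is nonnegative on the orthogonal complement of $k$. It annihilates $\la a,\nu\ra$, which for $a\neq0$ is therefore a second eigenfunction. This function has $2d$ nodal domains, so $d=1$ by Courant's theorem, and the curve is simple. The only simple closed self-shrinking curve is the unit circle \cite{AL}.
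\end{proof}

\section{$\F$-stability for pinched self-shrinkers}

In this section we prove cases (i) and (ii) of Theorem \ref{thm-1}. By Lemma \ref{lem-cone} we may assume, here and in section 5, that $H\not\equiv0$. Define
\begin{equation*}
W=\int|H|^2>0,\qquad \kappa=\int\phi\,|H|^2,\qquad m=\int x\,|H|^2\in\R^{n+p},
\end{equation*}
and fix a unit vector $e$ with $\la m,e\ra=|m|$. We test stability with the fields
\begin{equation*}
Y_a=\la x-m/W,a\ra H,\qquad \Y=\{Y_a:a\in\R^{n+p}\}.
\end{equation*}
They are orthogonal to $H$, so Lemma \ref{lem-uH} gives
\begin{equation}\label{Ya}
2\|Y_a\|^2\leq\int|a^T|^2|H|^2+\|\pi_\T Y_a\|^2.
\end{equation}
If $M$ is full, Remark \ref{rem-full} shows that
\begin{equation}\label{dim}
\dim\Y=n+p\geq\dim\T.
\end{equation}
The idea is that \eqref{Ya} forces $\Y$ to be close to $\T$, and then \eqref{dim} forces $\T$ to be close to $\Y$. This restricts the codimension, because $\T$ spans every normal space while $\Y$ consists of multiples of $H$.

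\begin{prop}\label{prop-var}
Let $M$ be an $\F$-stable self-shrinker with $H\not\equiv0$. If $|m|^2\leq\kappa W$, then $M$ is the sphere $\SS^n(\sqrt n)$.
\end{prop}

\begin{proof}
We may assume that $M$ is full. We have $\sum_a|a^T|^2=n$ and $\sum_a\|Y_a\|^2=nW+\kappa-|m|^2/W$. Summing \eqref{Ya} gives
\begin{equation*}
\sum_a\|Y_a-\pi_\T Y_a\|^2\leq\frac{|m|^2}W-\kappa\leq0.
\end{equation*}
Hence $\Y\subset\T$, and $\Y=\T$ by \eqref{dim}. So at each point every normal vector is a multiple of $H$. It follows that $p=1$ and that $H$ has no zeros. Now apply Proposition \ref{prop-hyp} with $\nu=H/|H|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1} in case (i)]
Put $\delta=\int|x^T|^2=n-W\geq0$. Integrating $\LL\phi^2=8|x^T|^2-4\phi^2$ against $1$, $x_e$ and $\phi$, and using \eqref{eig-fun}, we find
\begin{equation*}
\int\phi^2=2\delta,\qquad \int x_e|x^T|^2=\frac38\int x_e\phi^2,\qquad \int\phi\,|x^T|^2=\frac14\int\phi^3.
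\end{equation*}
Since $|H|^2=n+\phi-|x^T|^2$, these identities and Lemma \ref{lem-moments} give
\begin{align}
\kappa&=\delta+\frac14\int(2-\phi)\phi^2,\label{kappa-ball}\\
|m|&=\int x_e|H|^2=-\int x_e|x^T|^2=\frac38\int(2-\phi)\phi\,x_e.\label{m-ball}
\end{align}
By assumption $2-\phi\geq0$, so
\begin{equation*}
\int(2-\phi)x_e^2\leq\int(2-\phi)(n+\phi)=2W.
\end{equation*}
Apply the Cauchy--Schwarz inequality with weight $2-\phi$ to the last integral in \eqref{m-ball}. With \eqref{kappa-ball} this gives
\begin{equation}\label{m-1}
|m|^2\leq\frac9{64}\cdot4(\kappa-\delta)\cdot2W=\frac98(\kappa-\delta)W.
\end{equation}
The other two integrals in \eqref{m-ball} give $|m|^2\leq W\int x_e^2|H|^2$ and $|m|^2\leq\delta\int x_e^2|x^T|^2$. As $\int x_e^2=\int|e^T|^2\leq1$, we obtain
\begin{equation}\label{m-2}
n|m|^2=(\delta+W)|m|^2\leq\delta W\int x_e^2|x|^2\leq(n+2)\delta W.
\end{equation}
If $|m|^2>\kappa W$, then \eqref{m-1} gives $\kappa>9\delta$, while \eqref{m-2} gives $\kappa<3\delta$. This is impossible, so Proposition \ref{prop-var} applies.
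\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1} in case (ii)]
We may assume that $M$ is full. Put $\alpha=\inf|H|^2$ and $\beta=\min\{n,\sup|H|^2\}$, so that $0<\beta\leq\frac32\alpha$. In particular $\nu=H/|H|$ is defined everywhere. Let $a\neq0$. By Lemma \ref{lem-moments}, $\int|a^T|^2=\int x_a^2$ and $\int|a^T|^2|x|^2=n\int x_a^2$. Since $|H|\leq|x|$, and since $\int x_a=0$, we have
\begin{equation*}
\int|a^T|^2|H|^2\leq\beta\int x_a^2,\qquad
\|Y_a\|^2\geq\alpha\int\la x-m/W,a\ra^2\geq\alpha\int x_a^2>0.
\end{equation*}
If $|H|$ is not constant, the first lower bound for $\|Y_a\|^2$ is strict by Remark \ref{rem-full}. If $|H|$ is constant, then $\beta\leq\alpha$. In both cases $\int|a^T|^2|H|^2<\frac32\|Y_a\|^2$, and \eqref{Ya} gives
\begin{equation*}
\|\pi_\T Y_a\|^2>\frac12\|Y_a\|^2.
\end{equation*}
By \eqref{dim}, $\pi_\T:\Y\to\T$ is therefore an isomorphism of $(n+p)$-dimensional spaces, and all its singular values exceed $1/\sqrt2$. Its adjoint is the orthogonal projection $\pi_\Y:\T\to\Y$, and has the same singular values. Every element of $\Y$ is pointwise a multiple of $\nu$, so
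\begin{equation*}
\int\la a,\nu\ra^2\geq\|\pi_\Y a^\perp\|^2>\frac12\int|a^\perp|^2\qquad(a\neq0).
\end{equation*}
Summing over an orthonormal basis gives $1>p/2$. Hence $p=1$, and Proposition \ref{prop-hyp} completes the proof.
\end{proof}

\begin{rem}
Conditions (i) and (ii) do not imply that the principal normal is parallel. For coprime integers $k>l>0$, the closed self-shrinking surfaces
\begin{equation*}
(s,\theta)\mapsto\sqrt{k+l}\,\Bigl(\frac{\cos s}{\sqrt k}e^{ik\theta},\frac{\sin s}{\sqrt l}e^{il\theta}\Bigr)\in\mathbb C^2
\end{equation*}
of Lee and Wang \cite{LeeW} have $1+l/k\leq|H|^2\leq|x|^2\leq1+k/l$. They satisfy both conditions when $k\leq3l$. They do not lie in a sphere, so by \cite{Sm} their principal normal is not parallel.
\end{rem}

\section{$\F$-stability for self-shrinkers with nonnegative Ricci curvature}

In this section we prove Theorem \ref{thm-2} and the remaining case of Theorem \ref{thm-1}. Both rest on the next lemma. Note that $A^H\geq0$ implies $A^H\leq|H|^2g\leq|x|^2g$, because $\tr A^H=|H|^2$. So when $A^H\geq0$ we may define
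\begin{equation*}
Z=\int A^H(e^T,e^T).
\end{equation*}

\begin{lem}\label{lem-Z}
Let $M$ be an $\F$-stable self-shrinker with $H\not\equiv0$ and $A^H\geq0$. If $2Z\leq W$, then $M$ is the sphere $\SS^n(\sqrt n)$.
\end{lem}

\begin{proof}
By \eqref{first-der}, $\nabla|H|^2=2A^H(x^T,\cdot)$, which has polynomial growth. We may thus integrate \eqref{eig-fun} by parts against $|H|^2$, and get
\begin{equation*}
\kappa=2\int A^H(x^T,x^T)\geq0,\qquad |m|=2\int A^H(x^T,e^T).
\end{equation*}
The Cauchy--Schwarz inequality for $A^H$ gives $|m|^2\leq2\kappa Z\leq\kappa W$. Now apply Proposition \ref{prop-var}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
The Gauss equation
\begin{equation*}
\Ric(X,X)=A^H(X,X)-|A(X,\cdot)|^2
\end{equation*}
shows that $A^H\geq0$, and its trace shows that $|A|\leq|H|\leq|x|$. By \eqref{first-der} and \eqref{eig-field},
\begin{equation*}
\frac12\LL|e^\perp|^2=|A(e^T,\cdot)|^2-|A^{e^\perp}|^2.
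\end{equation*}
The bound on $|A|$ allows us to integrate this by \eqref{div}. Hence
\begin{equation*}
\int|A(e^T,\cdot)|^2=\int|A^{e^\perp}|^2\leq\int|H|^2|e^\perp|^2.
\end{equation*}
At each point we also have
\begin{equation*}
2A^H(e^T,e^T)\leq2|H|\,|e^T|\,|A(e^T,\cdot)|\leq|H|^2|e^T|^2+|A(e^T,\cdot)|^2.
\end{equation*}
Therefore $2Z\leq\int|H|^2(|e^T|^2+|e^\perp|^2)=W$, and Lemma \ref{lem-Z} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1} in case (iii)]
Let $X=\la e,x^T\ra e^T-\frac12|e^T|^2x^T$. We have $\nabla x^T=g-A^H$ and $\nabla e^T=A^{e^\perp}$. The two terms of $\dv X$ which contain $A^{e^\perp}(e^T,x^T)$ cancel, and \eqref{eig-fun} gives
\begin{equation*}
\dv X-\la X,x\ra=|e^T|^2-A^H(e^T,e^T)-x_e\la e,x^T\ra+\frac12\phi\,|e^T|^2.
\end{equation*}
By \eqref{div} and Lemma \ref{lem-moments},
\begin{equation*}
Z=\int x_e\bigl(x_e-\la e,x^T\ra\bigr)=-\int x_e\la H,e\ra.
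\end{equation*}
As $\int x_e^2\leq1$, it follows that $Z^2\leq\int|H|^2|e^\perp|^2$. Also $Z\leq\int|H|^2|e^T|^2$. Adding these gives $Z+Z^2\leq W$. If $Z\geq1$, then $2Z\leq Z+Z^2\leq W$. If $Z<1$, then $2Z<2\leq W$. In both cases Lemma \ref{lem-Z} applies.
\end{proof}

\section{$\F$-stability and parallel endomorphisms of the normal bundle}

In this section we prove Theorems \ref{thm-3} and \ref{thm-4}. We apply a parallel endomorphism $E$ to the fields $a^\perp$ and average over $a$. When $M$ is minimal in a sphere and $E$ removes the radial component, these are the variations of Simons \cite{Si} used in \cite{ALW}. When $E$ is a rotation by a right angle, they are the variations used by Micallef \cite{Mi} for minimal surfaces in $\R^4$.

For parallel $E$, equation \eqref{eig-field} gives
\begin{equation}\label{commutator}
L(Ea^\perp)=Ea^\perp+(\sigma E-E\sigma)a^\perp.
\end{equation}

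\begin{lem}\label{lem-E}
Let $M$ be $\F$-stable with $H\not\equiv0$, and let $E$ be a parallel endomorphism of the normal bundle with $E^*=\pm E$. Then
\begin{equation}\label{E-ineq}
\sum_a\|Ea^\perp-\pi_\T Ea^\perp\|^2\leq\frac2{\|H\|^2}\Bigl|\int EH\Bigr|^2.
\end{equation}
In particular, if $\int EH=0$, then $E\T\subset\T$.
\end{lem}

\begin{proof}
At each point, $\sum_a|Ea^\perp|^2$ is the constant $|E|^2$, and
\begin{equation*}
\sum_a\la Ea^\perp,(\sigma E-E\sigma)a^\perp\ra=\tr\bigl((EE^*-E^*E)\sigma\bigr)=0.
\end{equation*}
By \eqref{ground} and \eqref{commutator},
\begin{equation*}
\sum_a\I(\eta_jEa^\perp)=|E|^2\int\bigl(|\nabla\eta_j|^2-\eta_j^2\bigr)\longrightarrow-\sum_a\|Ea^\perp\|^2.
\end{equation*}
Apply \eqref{stab} to $\eta_jEa^\perp$, sum over $a$ and let $j\to\infty$. Since $(Ea^\perp,H)=\pm\la a,\int EH\ra$, the result is \eqref{E-ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
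By Lemma \ref{lem-cone} we may assume that $H\not\equiv0$. Let $E$ be the projection onto the orthogonal complement of the given subbundle. Then $EH=0$, so $E\T\subset\T$ by Lemma \ref{lem-E}. By Lemma \ref{lem-split}, there is a unique linear map $K$ with $(Ka)^\perp=Ea^\perp$, and $E^2=E$ implies $K^2=K$. Lemma \ref{lem-cone} gives $EA=0$.

The image of $E$ is thus parallel for the Euclidean connection, so it is a fixed subspace $P$ of dimension $p-r$. For $a\in P$ we have $x_a=-\la H,a\ra=0$. Hence $M$ lies in $P^\perp$, which has dimension $n+r$. If the principal normal $\nu$ is parallel, we may take $r=1$. Then $M$ is a hypersurface of $P^\perp$ with unit normal $\nu$, and Proposition \ref{prop-hyp} applies.
\end{proof}

If $M$ is orientable and $p=2$, the normal bundle can be oriented. The rotation $J$ of the normal planes by $\pi/2$ is then parallel and skew-symmetric.

\begin{prop}\label{prop-J}
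Let $x:M^n\to\R^{n+2}$ be an orientable $\F$-stable self-shrinker with $H\not\equiv0$. Then $\int JH\neq0$. If in addition $J\T$ is $L^2$-orthogonal to $\T$, then $M$ is the sphere $\SS^n(\sqrt n)$.
\end{prop}

\begin{proof}
Suppose that $\int JH=0$. By Lemma \ref{lem-E}, $Ja^\perp\in\T$, so $L(Ja^\perp)=Ja^\perp$ for all $a$. Then \eqref{commutator} shows that $\sigma J=J\sigma$, and therefore $L(JH)=2JH$. By \eqref{ground}, $\I(\eta_jJH)\to-2\|H\|^2<0$. But $JH$ is orthogonal to $H$, and it is orthogonal to $\T$ because $\int JH=0$. This contradicts \eqref{stab}.

Now suppose that $J\T$ is orthogonal to $\T$. Then the left side of \eqref{E-ineq} for $E=J$ equals $|J|^2=2$, so $|\int JH|^2\geq\int|JH|^2$. Since the measure has total mass one, $JH$ is a constant vector $b\neq0$. We have $x_b=-\la H,JH\ra=0$. So $M$ is an orientable hypersurface of the hyperplane orthogonal to $b$, and Proposition \ref{prop-hyp} applies.
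\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-4}]
Assume that $M$ is not a plane. Then $H\not\equiv0$, and $b=\int JH\neq0$ by Proposition \ref{prop-J}. Let $G$ be a symmetry, with $Gx=x\circ\iota$. The map $\iota$ preserves the weighted measure, and
\begin{equation*}
H\circ\iota=GH,\qquad J\circ\iota=\varepsilon\,GJG^{-1},
\end{equation*}
where $\varepsilon=\pm1$ is constant because $M$ is connected. Hence $Gb=\varepsilon b$. Every symmetry thus preserves the line $\R b$, which excludes the second alternative of the theorem.

So $G=-\mathrm{Id}$ is a symmetry, and for it $\varepsilon=-1$. The normal planes at $q$ and $\iota(q)$ coincide, and $J\circ\iota=-J$. For any $a,a'$, the function $\la Ja^\perp,a'\ra$ is therefore odd under $\iota$ and has integral zero. This says that $J\T$ is orthogonal to $\T$, and Proposition \ref{prop-J} shows that $M$ is the sphere.
\end{proof}

\section{Entropy stable self-shrinkers}

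We end by passing from $\F$-stability to entropy-stability. The link is the following result, due to Colding and Minicozzi \cite[Theorem 0.15]{CM1} for hypersurfaces.

\begin{prop}[{\cite[Proposition 8.1]{ALW}}]\label{prop-entropy}
If an $\F$-unstable self-shrinker $M$ is not a product with a line of $\R^{n+p}$, then it has a compactly supported variation $M_s$ with $\lambda(M_s)<\lambda(M)$ for $s\neq0$.
\end{prop}

\begin{corr}
Let $M$ be a closed self-shrinker other than $\SS^n(\sqrt n)$. Suppose that $M$ satisfies one of the conditions (i)--(iii) of Theorem \ref{thm-1}, or that $M$ is orientable, has codimension two and satisfies one of the symmetry conditions of Theorem \ref{thm-4}. Then $M$ has arbitrarily small perturbations of smaller entropy.
\end{corr}

\begin{proof}
By those theorems $M$ is $\F$-unstable, and a closed submanifold is not a product with a line.
\end{proof}

\begin{corr}
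Let $M$ be a self-shrinker with nonnegative Ricci curvature or with parallel principal normal. If $M$ is not $\SS^k(\sqrt k)\times\R^{n-k}$ for any $0\leq k\leq n$, then $M$ has arbitrarily small perturbations of smaller entropy.
\end{corr}

\begin{proof}
Write $M=M'\times\R^{n-k}$, where $M'\to\R^{k+p}$ is not a product with a line. Here $k\geq1$, and $M'$ is neither a plane nor the sphere. Either hypothesis passes to $M'$, so $M'$ is $\F$-unstable by Theorem \ref{thm-2} or Theorem \ref{thm-3}. Apply Proposition \ref{prop-entropy} to $M'$ and take the product with $\R^{n-k}$, which does not change the entropy.
\end{proof}

\end{document}
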